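\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mic}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Wormholes with any number of boundaries\\ from state averaging in a single theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent De Boer, Liska, Post and Sasieta derived an ensemble of mixed states from a principle of maximum ignorance and matched its variance to on-shell wormholes with two boundaries. We show that for the thermal state this match breaks down at four boundaries, and we construct a maximum ignorance ensemble that works for any number. The semiclassical input is imposed on each microstate instead of on average, and the spectrum of the purifying system is left unknown. For a fixed Hamiltonian and fixed operators obeying the eigenstate thermalization hypothesis (ETH), we prove that every cumulant of one-point functions is given by the cyclic contractions and spectral correlations that describe on-shell and off-shell wormholes. The error is smaller than these terms by a factor exponential in the entropy. For almost every single theory drawn from a one-cut matrix model with Gaussian ETH operators, the result is unconditional: averaging over its states reproduces the average over theories. No ensemble of states chosen independently of the operators can extend this equality to their products.
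\end{abstract}

\tableofcontents

\section{Introduction}

Euclidean wormholes compute statistical moments of microscopic data. In Jackiw--Teitelboim (JT) gravity, off-shell wormholes give the spectral correlations of a random Hamiltonian \cite{SSS}, and matter lines running through them give the contractions of random operators \cite{Saad,Blommaert,JKMS}. Three-dimensional gravity has a similar dictionary \cite{BdB,CCHM,CJ}. Since a holographic CFT has one Hamiltonian and one set of operators, one would like to obtain the same amplitudes from ignorance of the \emph{state} \cite{PRSW,FNR}.

De Boer, Liska, Post and Sasieta \cite{MI} gave a systematic way to do so. They maximized the Shannon entropy of a measure on purifications, subject to reproducing a single-boundary overlap on average. The resulting Gaussian measure induces their \emph{state-averaging ansatz}. For the thermal state, its variance reproduces two-boundary wormholes when the width $\delta$ of an energy window is sent to zero.

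More is now known about the amplitudes that such an ensemble should produce. Wormholes with three and four punctured torus boundaries have been matched to cyclic contractions of OPE coefficients, with a recipe for more boundaries \cite{dBLP}. Multi-trace corrections to ETH have been related to further wormholes \cite{ADT}. These results average over operators or theories, while other recent proposals average or filter over $N$ \cite{KW,Liu}. We know of no ensemble of states in a fixed theory that has been shown to give the thermal amplitudes for every number of boundaries. Two examples show what is missing.

\subsection*{Example 1: Four punctured boundaries}

Let $\Op$ have vanishing one-point function. The on-shell wormhole of \cite{dBLP} with $\Op$ on each of four boundaries is governed by the average of $\Op_{12}\Op_{23}\Op_{34}\Op_{41}$ over distinct levels, which is of order $\e^{-3S}$. The Gaussian ensemble of states also produces $|\Op_{12}|^2|\Op_{13}|^2$, divided by the number $\delta\,\e^{S}$ of levels in a window. This term is of order $\e^{-3S}/\delta$. It diverges in the limit that makes the two-boundary amplitude correct.

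\subsection*{Example 2: Two empty boundaries}

Without insertions, gravity gives the double trumpet, which contains the ramp. The Gaussian ensemble gives a different function. An appendix of \cite{MI} therefore adds a contraction fitted to the known ramp, and a second term chosen to cancel the unwanted function. Neither is obtained there from the maximization problem.

\medskip
Our goal is to
\begin{mdframed}
find one maximum ignorance ensemble of states, in one fixed theory, whose cumulants give both the on-shell and the off-shell wormholes with $k$ boundaries, for every $k$.
\end{mdframed}

\subsection{Overview and summary of results}

We make two changes to the construction of \cite{MI}. First, the overlap is imposed on every microstate. This fixes the moduli of the wavefunction and leaves its phases random. Second, the Hamiltonian $K$ of the purifying system is not assumed to be known. Its eigenvalues $\epsilon_\alpha$ enter the physical system only as labels of a mixture, so ignorance of $K$ is ignorance of the state. The outcome is the unnormalized density matrix
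\begin{equation}\label{ens}
\rho(\beta)=\sum_\alpha \e^{-\beta\epsilon_\alpha}|\psi_\alpha\rangle\langle\psi_\alpha|,
\qquad
|\psi_\alpha\rangle=\sum_i\sqrt{w_i(\epsilon_\alpha)}\,z_{i\alpha}|E_i\rangle .
\end{equation}
Here $|E_i\rangle$ are the eigenstates of the fixed Hamiltonian $H$, the $z_{i\alpha}$ are independent uniform phases, and $w(\epsilon)$ is a probability vector supported within $O(\delta)$ of the energy $\epsilon$. The matrix $K$ is drawn from the matrix model with the coarse-grained spectral density of $H$.

Let $L=\e^S$ be the dimension of the Hilbert space, and let $X_a=\Tr\rho(\beta_a)\Op_a$, where $\Op_a$ may be the identity. We write $\kappa$ for joint cumulants over the ensemble of states, and $\kappa_V$ for those of the matrix model. Our main result, Theorem \ref{main}, is
\begin{mdframed}
\begin{equation}\label{master}
\begin{gathered}
\kappa(X_1,\dots,X_k)=W_k+O(\delta L^{2-k}),\\[0.4em]
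W_k=\sum_{\pi}L^{|\pi|-k}\,\kappa_V\Big(\Tr\big[\e^{-\beta_BK}g_B(K)\big]:B\in\pi\Big).
\end{gathered}
\end{equation}
\end{mdframed}
The sum runs over partitions $\pi$ of the $k$ boundaries into $|\pi|$ blocks, and $\beta_B=\sum_{a\in B}\beta_a$. The function $g_B$ is the cyclic ETH function of the operators in $B$ at coincident energies, summed over cyclic orders. Every term of $W_k$ scales as $L^{2-k}$, as does a sphere with $k$ holes. One can take $\delta=\e^{-\gamma S}$ for some $\gamma>0$ depending on $k$.

The term with one block is the on-shell wormhole. The term with $k$ blocks is the purely spectral, off-shell wormhole. The other terms mix the two. We also prove the following.
\begin{enumerate}
\item In the Gaussian ensemble, $L^{k-2}\kappa_k$ grows at least as $\delta^{1-k/2}$ for even $k$ (Proposition \ref{fail}).
\item The hypotheses behind \eqref{master} hold for almost every single theory drawn from a matrix model with Gaussian ETH operators. In that case $W_k$ is exactly the cumulant over theories (Corollary \ref{uncond}).
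\item This equality fails for composite operators, in every ensemble of states that is independent of the probes (Proposition \ref{nogo}).
\end{enumerate}

\subsection*{Relation to earlier work}

Several ingredients are known. Random-phase states were studied in \cite{NTM} and obtained from a maximum entropy principle in \cite{Mark}. The maximum entropy derivation of a matrix model is reviewed in \cite{MI}, and we apply it to the purifier. Cyclic ETH functions were introduced in \cite{FK} and identified with free cumulants in \cite{PFK}. For a Haar random vector, the cumulants of an expectation value are asymptotically free cumulants \cite{GM,FK2}. The dominance of cycles in graph expansions is familiar from spin glasses \cite{PP,Maillard}, and has been studied for deterministic matrices in \cite{GJKP}. Our contribution is the ensemble \eqref{ens} and the proof of \eqref{master} for fixed operators.

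\subsection{Organization of the paper}

Section \ref{s2} derives the random-phase ensemble and compares it with the Gaussian one. Section \ref{s3} computes its cumulants for a fixed purifier and discusses 3D gravity. Section \ref{s4} lets the purifier fluctuate and proves \eqref{master}. Section \ref{s5} describes the scope of the results. The appendices contain two random matrix estimates.

\section{An ensemble of random phases}\label{s2}

\subsection{Imposing the input exactly}

Consider a purification $|\Psi\rangle=\sum_{i,\alpha}A_{i\alpha}|E_i\rangle|\epsilon_\alpha\rangle$, with reduced state $\rho=AA^\dagger$. The input of \cite{MI} is an overlap after Euclidean evolution on both sides,
\begin{equation}
\mathbf Z(\tau_1,\tau_2)=\sum_{i,\alpha}\sigma_{i\alpha}\,\e^{-\tau_1E_i-\tau_2\epsilon_\alpha}.
\end{equation}
If $\langle\Psi|\e^{-\tau_1H}\otimes\e^{-\tau_2K}|\Psi\rangle=\mathbf Z(\tau_1,\tau_2)$ is required on average, the $A_{i\alpha}$ are independent complex Gaussians of variance $\sigma_{i\alpha}$.

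We require it for every member of the ensemble. For non-degenerate spectra the exponentials are linearly independent, so the condition is $|A_{i\alpha}|^2=\sigma_{i\alpha}$. With degeneracies we adopt this equation as the constraint. Its solutions form a torus, on which the entropy is maximized by the uniform measure:
\begin{equation}\label{phase}
A_{i\alpha}=\sqrt{\sigma_{i\alpha}}\,z_{i\alpha}.
\end{equation}

For distinct $i_1,\dots,i_k$, the phase average forces all the purifier indices in a cyclic product to agree. Hence
\begin{equation}\label{same}
\overline{\rho_{ij}}=\delta_{ij}\sum_\alpha\sigma_{i\alpha},
\qquad
\overline{\rho_{i_1i_2}\rho_{i_2i_3}\cdots\rho_{i_ki_1}}=\sum_\alpha\sigma_{i_1\alpha}\cdots\sigma_{i_k\alpha}.
\end{equation}
These are the moments that define the state-averaging ansatz. All of its smooth functions are therefore retained, and the two ensembles differ only at repeated indices.

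\subsection{The thermal state}

For the thermofield double, smeared over windows of width $\delta$, we have $\sigma_{i\alpha}=\e^{-\beta\epsilon_\alpha}w_i(\epsilon_\alpha)$ with $\sum_iw_i=1$. Then \eqref{phase} gives \eqref{ens}. The same phases are used for all $\beta$, since changing $\beta$ amounts to Euclidean evolution of the purifier. Each $|\psi_\alpha\rangle$ has unit norm, so
\begin{equation}\label{trace}
\Tr\rho(\beta)=\Tr\e^{-\beta K}
\end{equation}
in every microstate. Until section \ref{s4} we keep $K$ fixed, for instance equal to $H$. Normalizing $\rho$ is then division by a constant.

\subsection{Where the Gaussian ensemble fails}

\begin{proposition}\label{fail}
Let the $A_{i\alpha}$ be independent complex Gaussians, of which $\mathcal N$ have non-zero variance. For any Hermitian $\Op$ and $m\geq1$, the cumulants $\kappa_k$ of $\Tr\rho\,\Op$ satisfy
\begin{equation}\label{ineq}
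\kappa_2\geq\frac{\kappa_1^2}{\mathcal N},
\qquad
\kappa_{2m}\geq(2m-1)!\,\frac{\kappa_2^m}{\mathcal N^{m-1}} .
\end{equation}
\end{proposition}

\begin{proof}
Let $(M_\alpha)_{ij}=\sqrt{\sigma_{i\alpha}\sigma_{j\alpha}}\,\Op_{ij}$. These matrices have in total at most $\mathcal N$ non-zero eigenvalues $\lambda_n$. Diagonalizing them gives $\Tr\rho\,\Op=\sum_n\lambda_n|\zeta_n|^2$, with independent standard complex Gaussians $\zeta_n$. Thus $\kappa_k=(k-1)!\sum_n\lambda_n^k$, and H\"older's inequality gives \eqref{ineq}.
\end{proof}

With $L$ columns and windows of width $\delta$ we have $\mathcal N=O(\delta L^2)$. The two-boundary wormhole involves the ETH function at zero frequency, so matching it requires $\delta\to0$, with $\kappa_2$ tending to a non-zero constant. Then \eqref{ineq} gives
\begin{equation}
L^{2m-2}\kappa_{2m}\gtrsim\delta^{1-m},
\end{equation}
whereas the gravitational coefficient is finite and independent of $\delta$. If the one-point function is non-zero, then $\kappa_1\sim L$, and already $\kappa_2\gtrsim1/\delta$.

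The windows in \cite{MI} have Gaussian tails, which does not change this conclusion. Compressing $M_\alpha$ to the levels with $|E_i-\epsilon_\alpha|\leq\delta$ can only decrease $\Tr M_\alpha^{2m}$, and for a smooth ETH envelope it keeps a fixed fraction of $\kappa_2$.

\subsection*{Main takeaway}

Imposing the input on average allows the moduli $|A_{i\alpha}|$ to fluctuate. For the thermal state these fluctuations dominate the higher cumulants. Imposing it exactly removes them and preserves \eqref{same}.

\section{On-shell wormholes from random phases}\label{s3}

At fixed $K$ the vectors $|\psi_\alpha\rangle$ are independent, so their cumulants add. It suffices to study one vector, $\psi_i=\sqrt{w_i}\,z_i$, and the variables $x_a=\langle\psi|\Op_a|\psi\rangle$. We write $w_i=u(E_i)/L$.

\subsection{A sum over graphs}

Expand $x_a=\sum_{i,j}\sqrt{w_iw_j}\,(\Op_a)_{ij}\,\bar z_iz_j$ for $a=1,\dots,k$. A pattern of coincidences among the $2k$ indices is a directed graph $G$. It has one vertex for each distinct index, and $k$ labeled edges $a:s(a)\to t(a)$. Loops and multiple edges are allowed. Put an independent phase on each vertex and define
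\begin{equation}
c(G)=\kappa\big(\bar z_{s(1)}z_{t(1)},\dots,\bar z_{s(k)}z_{t(k)}\big).
\end{equation}
For matrices $Y_a$ on the edges, let
\begin{equation}
T_G=\sum_{i}\prod_a(Y_a)_{i_{s(a)}i_{t(a)}},
\end{equation}
where the sum assigns \emph{distinct} levels to the vertices.

We call $G$ \emph{balanced} if each vertex has equal in-degree and out-degree. We call it \emph{thick} if it is connected and balanced, and has two distinct vertices that cannot be separated by deleting fewer than three edges. Orientations are ignored in questions of connectivity.

\begin{lemma}\label{graphs}
With $Y_a=u(H)\Op_a$,
\begin{equation}\label{exact}
\kappa(x_1,\dots,x_k)=L^{-k}\sum_Gc(G)\,T_G .
\end{equation}
Each of the $(k-1)!$ directed cycles has $c(G)=1$. Every other graph with $c(G)\neq0$ is thick.
\end{lemma}

\begin{proof}
Invariance under rotation of the phase at one vertex shows that $c(G)=0$ unless $G$ is balanced. For balanced $G$ the square roots combine into $\prod_aw_{i_{s(a)}}$, and multilinearity gives \eqref{exact}. In a directed cycle no proper non-empty set of edges is balanced, and the product over all edges is $1$. So $c(G)=1$.

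Suppose the edges split into two non-empty sets that share at most one vertex. If they share none, they depend on disjoint sets of phases. If they share $x$, they depend on disjoint sets of the ratios $z_y/z_x$, which are independent. In both cases $c(G)=0$.

Now let $c(G)\neq0$. Being balanced, $G$ contains a directed cycle $\Gamma$. If $G\neq\Gamma$, take an edge outside $\Gamma$, together with all edges that can be reached from it without passing through a vertex of $\Gamma$. This set meets the other edges only on $\Gamma$, so it must touch two distinct vertices $p,q$ of $\Gamma$. It contains a path from $p$ to $q$. Together with the two arcs of $\Gamma$, this gives three edge-disjoint paths, and $G$ is thick.
\end{proof}

For example, with a single Hermitian operator and $M_{ij}=\sqrt{w_iw_j}\,\Op_{ij}$,
\begin{equation}
\kappa_2=\sum_{i\neq j}|M_{ij}|^2,
\qquad
\kappa_4=6\!\!\sum_{i,j,l,m\ \mathrm{distinct}}\!\!M_{ij}M_{jl}M_{lm}M_{mi}-3\sum_{i\neq j}|M_{ij}|^4 .
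\end{equation}
The divergent term of Example 1 consists of two cycles sharing one vertex. It has canceled identically.

\subsection{Eigenstate thermalization selects the cycles}

We now state ETH for a single theory. Consider a sequence of Hilbert spaces of dimension $L\to\infty$, each with a Hamiltonian and a finite list of probes $\Op_a$ that includes the identity. Nothing in these data is random.

Write $x\prec y$, or $x=O_\prec(y)$, if for every $\eta>0$ one has $|x|\leq L^\eta y$ for all large $L$. A sequence of smooth functions $u=u_L$ on $\mathbb R$ is \emph{slow} if $\sup|u^{(r)}|\prec1$ for every $r\geq0$. For instance, a smooth window of width $1/S$, the width used in \cite{MI}, is slow. Let $\mathcal A$ be the algebra of finite sums of words
\begin{equation}\label{word}
u_0(H)\,\Op_{a_1}u_1(H)\cdots\Op_{a_n}u_n(H)
\end{equation}
with slow functions $u_m$. Our first hypothesis is ordinary ETH for these operators.

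\medskip
\noindent\textbf{(A)} \emph{For every $Y\in\mathcal A$ there is a slow function $f_Y$ such that}
\begin{equation}
\max_{i,j}\big|Y_{ij}-f_Y(E_i)\delta_{ij}\big|\prec L^{-1/2}.
\end{equation}

\begin{lemma}\label{thick}
Assume \textup{(A)}. If $G$ is thick and its edges carry elements of $\mathcal A$, then $T_G\prec1$.
\end{lemma}

\begin{proof}
We use induction on $v+n$, where $G$ has $v$ vertices and $n$ edges. Let $p,q$ be the two vertices in the definition of thickness.

Suppose some vertex $x$ has out-degree one. It has just two edges, $y\to x\to y'$, so it is neither $p$ nor $q$. Write the sum over $i_x$ as an unrestricted sum, minus the terms in which $i_x$ equals the index of another vertex. The unrestricted sum replaces the two edges by one edge $y\to y'$, which carries the product of their matrices. Each subtracted term identifies $x$ with another vertex. All these graphs are connected and balanced and have fewer vertices. In each of them $p\neq q$, and any cut separating $p$ from $q$ comes from a cut of the same size in $G$. They are therefore thick, and the induction applies.

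Otherwise every out-degree is at least two, so $n\geq2v$. On each loop write $Y=f_Y(H)+Y^\circ$. If a loop carries $f_Y(H)$, delete it and multiply $f_Y(H)$ into an adjacent edge. This gives a thick graph with fewer edges. In the one remaining term, each factor is an off-diagonal entry of some $Y$ or a diagonal entry of some $Y^\circ$. By (A) this term is $\prec L^{v-n/2}\leq1$.
\end{proof}

The two lemmas combine to give the following.

\begin{theorem}\label{onshell}
Assume \textup{(A)}, and let $u\geq0$ be slow. For every $k$,
\begin{equation}\label{cyc}
\kappa(x_1,\dots,x_k)=\sum_{(a_1\cdots a_k)}\ \sum_{i_1,\dots,i_k\ \mathrm{distinct}}w_{i_1}\cdots w_{i_k}\,(\Op_{a_1})_{i_1i_2}\cdots(\Op_{a_k})_{i_ki_1}+O_\prec(L^{-k}),
\end{equation}
where the first sum runs over the cyclic orders of $\{1,\dots,k\}$.
\end{theorem}

The inner sum is the microcanonical average $\mic{\Op_{12}\cdots\Op_{k1}}$ of the cyclic product in the given theory. In generalized ETH it is of order $L^{1-k}$ \cite{FK}, so the correction is smaller by a factor $\e^{-S+o(S)}$.

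If the probes are real symmetric and the coefficients $A_{i\alpha}$ are required to be real, the exact constraint leaves random signs. Both lemmas then hold with ``balanced'' replaced by ``all degrees even'', since $\mathcal A$ is closed under transposition and edges can be reversed. The edges of a cycle may now point either way, which multiplies the main term of \eqref{cyc} by $2^{k-1}$.

\subsection{Punctured torus wormholes}

This subsection translates Theorem \ref{onshell} into the language of a holographic CFT$_2$. It assumes (A) in shells of heavy primaries of fixed spin. It also uses the approximations of \cite{MI}: sums over primaries become integrals, which must be dominated by heavy states.

As in \cite{MI}, we randomize only the primary label and give a descendant of total level $n$ the weight $\e^{-\beta n}$. The trace over descendants turns a scalar primary $\Op$ into the matrix $C_{i\Op j}D_\beta(i,j)$ on primaries, to which we apply (A). The function $D_\beta$ is smooth in the weights. At coincident weights it combines with the Boltzmann factor into the torus one-point block $|\mathcal F_\Op(h;\beta)|^2$. We use \eqref{cyc} in the shell around each $\epsilon_\alpha$ and sum over $\alpha$. For narrow windows this gives
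\begin{equation}\label{3d}
\kappa(X_1,\dots,X_k)\approx(k-1)!\int\dd h\,\dd\bar h\;\e^{S_0(h,\bar h)}\,\mic{C_{1\Op2}C_{2\Op3}\cdots C_{k\Op1}}\prod_{a=1}^k|\mathcal F_\Op(h;\beta_a)|^2 ,
\end{equation}
where $S_0$ is the Cardy entropy and all heavy weights equal $(h,\bar h)$.

For $k=2$ this is the wormhole matched in \cite{MI}, and random signs supply the factor of two found in \cite{CCHM}. For $k=3,4$ the cyclic contraction is the one matched in \cite{dBLP} to Virasoro TQFT partition functions. We take that identification from there. The new statement is that an ensemble of states produces this contraction for every $k$, without the larger terms of Proposition \ref{fail}.

\section{Off-shell wormholes}\label{s4}

\subsection{Ignorance of the purifier}

The semiclassical input determines only the coarse-grained spectral density $L\varrho$ of the purifier. Maximizing the entropy over $L\times L$ Hermitian matrices with a prescribed mean density gives the measure $\e^{-L\Tr V(K)}\dd K$. To leading order the Lagrange multiplier $V$ obeys \cite{MI}
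\begin{equation}\label{equil}
V'(x)=2\,\mathrm{p.v.}\!\int\frac{\varrho(y)\,\dd y}{x-y}
\end{equation}
on the support of $\varrho$. Given $K$, we choose the phases as in section \ref{s2}.

We assume that $V$ is a fixed regular one-cut potential. This means that $V$ is real analytic, $V''$ is bounded below, and $V(x)\geq3\log(1+|x|)$ for large $|x|$. It also means that $\varrho(x)=M(x)\sqrt{1-x^2}$, with $M$ analytic and positive near $[-1,1]$, and that $V(x)-2\int\log|x-y|\,\varrho(y)\,\dd y$ is minimal only on $[-1,1]$.

Under these conditions the eigenvalues are rigid \cite{BEY}. Let $\epsilon_\alpha^{\rm cl}$ be the quantiles of $\varrho$. For every $\eta>0$ there is $c>0$ such that, for large $L$ and with probability at least $1-\e^{-L^c}$, the ordered eigenvalues obey
\begin{equation}\label{rigid}
|\epsilon_\alpha-\epsilon^{\rm cl}_\alpha|\leq L^{-2/3+\eta}\min(\alpha,L+1-\alpha)^{-1/3}\quad\text{for all }\alpha.
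\end{equation}
We restrict the integral to $\|K\|\leq2$, which preserves this estimate. We also need the topological scaling of cumulants.

\begin{lemma}\label{spec}
For every $m\geq1$ there are $C$ and $r$ such that
\begin{equation}
\big|\kappa_V\big(\Tr f_1(K),\dots,\Tr f_m(K)\big)\big|\leq CL^{2-m}\prod_{a}\|f_a\|_{C^r[-2,2]} .
\end{equation}
\end{lemma}

For analytic functions this scaling is part of the topological expansion \cite{BG}. Appendix \ref{appA} proves the version with finitely many derivatives.

Off-shell amplitudes depend on derivatives at the spectral edge, so the windows must be chosen with care there. Fix a smooth probability density $\phi$ supported in $[-1,1]$, and let $\delta\leq1/8$. For $\epsilon\in J=[-1-2\delta,1+2\delta]$ define
\begin{equation}\label{window}
u_\epsilon(E)=\frac{1}{\delta\,\varrho(E)}\,\phi\Big(\frac{E-(1-4\delta)\epsilon}{\delta}\Big),
\qquad
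w_i(\epsilon)=\frac{u_\epsilon(E_i)}{\sum_ju_\epsilon(E_j)} .
\end{equation}
The factor $1-4\delta$ keeps each window inside $|E|\leq1-\delta$. Outside $J$ we use the window of the nearest endpoint. This completes the definition of \eqref{ens}. It makes no reference to the probes.

\subsection{All connected amplitudes}

Our second hypothesis says that the single-boundary correlators of the fixed theory have a smooth limit.

\medskip
\noindent\textbf{(B)} \emph{There are $L$-independent smooth functions $g_{a_1\cdots a_n}$ on $\mathbb R^n$, bounded together with each derivative, such that for all slow $u_1,\dots,u_n$,}
\begin{multline}\label{B}
\frac1L\sum_{i_1,\dots,i_n\ \mathrm{distinct}}\ \prod_{m=1}^nu_m(E_{i_m})(\Op_{a_m})_{i_mi_{m+1}}\\
=\int\prod_{m=1}^n\dd E_m\,\varrho(E_m)u_m(E_m)\;g_{a_1\cdots a_n}(E_1,\dots,E_n)+O_\prec(L^{-1/2}),
\end{multline}
\emph{where $i_{n+1}=i_1$ and $g_{\one}=1$.}
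\medskip

The condition $g_\one=1$ says that $H$ has coarse-grained density $L\varrho$. The function $g_a$ is the microcanonical one-point function, and the higher ones are the cyclic ETH functions. For $n\geq2$ we set $g=0$ when one of the probes is the identity, as the left-hand side then vanishes. For a set $B$ of boundaries let
\begin{equation}
g_B(\epsilon)=\sum_{\text{cyclic orders }(a_1\cdots a_n)\text{ of }B}g_{a_1\cdots a_n}(\epsilon,\dots,\epsilon).
\end{equation}
This defines $W_k$ in \eqref{master}.

\begin{theorem}\label{main}
Let $H$ and the probes satisfy \textup{(A)} and \textup{(B)}. For every $k\geq1$ and $b>0$ there are $C,\gamma,r>0$ such that
\begin{equation}\label{bound}
\big|\kappa(X_1,\dots,X_k)-W_k\big|\leq C\,\delta\,L^{2-k}\prod_{a=1}^k(1+|\beta_a|)^r
\end{equation}
for all large $L$, all $L^{-\gamma}\leq\delta\leq1/8$, and all complex $\beta_a$ with $|\mathrm{Re}\,\beta_a|\leq b$.
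\end{theorem}

\begin{proof}
Choose $r$ large enough for Lemma \ref{spec} with all $m\leq k$.

\emph{Step 1: conditioning on the purifier.} Let $c_B(\epsilon)$ be the joint cumulant of the $x_a$, $a\in B$, for one vector with weights $w(\epsilon)$. Given $K$, the joint cumulant of the $X_a$, $a\in B$, is $\Tr[\e^{-\beta_BK}c_B(K)]$. The law of total cumulance \cite{Brillinger} then gives the exact identity
\begin{equation}\label{total}
\kappa(X_1,\dots,X_k)=\sum_\pi\kappa_V\Big(\Tr\big[\e^{-\beta_BK}c_B(K)\big]:B\in\pi\Big).
\end{equation}

\emph{Step 2: one window.} First let $\delta=\delta_L$ be any sequence with $1/\delta\prec1$. On the support of $u_\epsilon$, each derivative of $1/\varrho$ is bounded by a power of $1/\delta$. Hence every $\partial_\epsilon^ju_\epsilon$ is slow along any sequence $\epsilon=\epsilon_L\in J$. The estimates below are uniform in $\epsilon$, because we may choose the worst $\epsilon_L$ for each $L$.

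Let $\mu(\epsilon)=L^{-1}\sum_ju_\epsilon(E_j)$. Since $\int u_\epsilon\varrho=1$, hypothesis (B) for the identity gives $\|\mu-1\|_{C^r(J)}\prec L^{-1/2}$. For $|B|=n$, Lemma \ref{graphs} reads
\begin{equation}
L^{n-1}c_B(\epsilon)=\frac{1}{L\,\mu(\epsilon)^n}\sum_Gc(G)\,T_G,\qquad Y_a=u_\epsilon(H)\Op_a .
\end{equation}
An $\epsilon$-derivative of $T_G$ is a sum of terms with the same graph and with edge matrices in $\mathcal A$. By Lemma \ref{thick}, the thick graphs contribute $O_\prec(1/L)$ in $C^r(J)$. Applying (B) to the cycles gives
\begin{equation}\label{est}
\big\|L^{n-1}c_B-g_B^\delta\big\|_{C^r(J)}\prec L^{-1/2},
\end{equation}
where
\begin{equation}
g_B^\delta(\epsilon)=\sum_{(a_1\cdots a_n)}\int\prod_m\dd y_m\,\phi(y_m)\;g_{a_1\cdots a_n}\big((1-4\delta)\epsilon+\delta y_1,\dots,(1-4\delta)\epsilon+\delta y_n\big).
\end{equation}
By the mean value theorem, $\|g_B^\delta-g_B\|_{C^r(J)}\leq C\delta$ for every $\delta\leq1/8$.

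\emph{Step 3: exponentially narrow windows.} We claim that there is $0<\gamma\leq1/3$ with the following property. For large $L$ and all $\delta\in[L^{-\gamma},1/8]$, we have $\mu>0$ on $J$, and the norm in \eqref{est} is at most $L^{-1/3}$ for every $B$.

If this were false, there would be $L_1<L_2<\cdots$ and $\delta_j\geq L_j^{-1/j}$ that violate the property. Setting $\delta=1/8$ for all other $L$ gives a sequence with $1/\delta\prec1$, which contradicts Step 2. So in this range of $\delta$,
\begin{equation}
h_B:=L^{|B|-1}c_B-g_B\qquad\text{satisfies}\qquad\|h_B\|_{C^r(J)}\leq C\delta .
\end{equation}

\emph{Step 4: averaging over the purifier.} Extend $h_B$ from $J$ to $[-2,2]$ by its Taylor polynomials of degree $r$ at the two endpoints. The extension has $C^r$ norm at most $C'\delta$. In \eqref{total}, replace $c_B$ by $L^{1-|B|}(g_B+h_B)$. This changes the variables only when an eigenvalue of $K$ lies outside $J$. By \eqref{rigid} this event has probability at most $\e^{-L^c}$. All variables are bounded by powers of $L$, so the change is smaller than any power of $1/L$.

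Now expand by multilinearity. The terms without any $h_B$ sum to $W_k$. A partition with $m$ blocks has the prefactor $L^{m-k}$. By Lemma \ref{spec}, each of its terms that contains some $h_B$ is bounded by
\begin{equation}
C\,L^{m-k}\,L^{2-m}\,\delta\prod_a(1+|\beta_a|)^r .
\end{equation}
This proves \eqref{bound}.
\end{proof}

For $k=1$ the theorem says that the mean state is thermal for the probes, up to $O(\delta)$ after normalization. For $\delta=L^{-\gamma}$ the bound stays small up to Lorentzian times $|\mathrm{Im}\,\beta_a|$ that grow as a small power of $L$.

\subsection*{The two examples revisited}

For two boundaries, let $t_n^{(a)}$ be the coefficient of the Chebyshev polynomial $T_n$ in $\e^{-\beta_aE}g_a(E)$. Equation \eqref{cyl} below gives
\begin{equation}\label{two}
W_2\to\int\dd E\,\varrho(E)\,\e^{-(\beta_1+\beta_2)E}g_{12}(E,E)+\frac14\sum_{n\geq1}n\,t_n^{(1)}t_n^{(2)} .
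\end{equation}
The first term is the on-shell wormhole of \cite{MI}. For two identity operators it is absent, and at low temperature the second term becomes
\begin{equation}
\sum_{n\geq1}n\,I_n(\beta_1)I_n(\beta_2)\simeq\e^{\beta_1+\beta_2}\,\frac{\sqrt{\beta_1\beta_2}}{2\pi(\beta_1+\beta_2)} .
\end{equation}
This is the double trumpet with its edge at $E=-1$. No term has been fitted or subtracted. More generally, by \eqref{trace} all amplitudes with only empty boundaries equal those of the matrix model at finite $L$. This part of the match holds by construction, at every genus.

For four copies of an operator with vanishing one-point function, abbreviate $v(\epsilon)=g_{\Op\Op}(\epsilon,\epsilon)$. Then
\begin{multline}
L^2W_4=6\int\dd E\,\varrho(E)\,\e^{-(\beta_1+\dots+\beta_4)E}g_{\Op\Op\Op\Op}(E,E,E,E)\\
+\sum_{\{ab\}\{cd\}}\kappa_V\Big(\Tr\e^{-(\beta_a+\beta_b)K}v(K),\,\Tr\e^{-(\beta_c+\beta_d)K}v(K)\Big)+o(1),
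\end{multline}
where the sum runs over the three pairings. The first term is the on-shell wormhole. The second is a four-holed sphere with two matter lines, which becomes a cylinder when cut along them. Both are finite.

\subsection{Comparison with the average over theories}

Define an ensemble of theories as follows. Draw $H$ from the matrix model. Given $H$, draw Hermitian Gaussian probes with mean $g_a(E_i)\delta_{ij}$ and covariance
\begin{equation}\label{gauss}
\mathrm{Cov}\big((\Op_a)_{ij},(\Op_b)_{lm}\big)=\delta_{im}\delta_{jl}\,g_{ab}(E_i,E_j)/L ,
\end{equation}
where $g_a$ and $g_{ab}$ are smooth as in (B). We set the higher cyclic functions to zero. After double scaling, this is the ensemble that describes JT gravity with non-intersecting probe geodesics \cite{SSS,Saad,Blommaert}.

\begin{corollary}\label{uncond}
For each $L$, draw one theory from this ensemble and keep it fixed. With probability one, \eqref{bound} holds for its ensemble of states for every $k$. Moreover, $W_k$ is exactly the joint cumulant of $\Tr\e^{-\beta_1H}\Op_1,\dots,\Tr\e^{-\beta_kH}\Op_k$ over the ensemble of theories.
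\end{corollary}

\begin{proof}
Appendix \ref{appB} shows that (A) and (B) hold almost surely. Given $H$, the diagonal entries at different levels are independent. At level $i$ their joint cumulants are $L^{1-|B|}g_B(E_i)$. The law of total cumulance gives $W_k$.
\end{proof}

Thus one state average reproduces both the average over Hamiltonians and the average over operators. The corollary allows at most one probe on each boundary, and this restriction is necessary.

\begin{proposition}\label{nogo}
Let $\Op_1,\Op_2$ have $g_a=0$ and $g_{ab}=\delta_{ab}$, let $\Op_3=i[\Op_1,\Op_2]$, and fix a real $\beta$. Let $\rho$ be any ensemble of unnormalized states with finite second moments, whose law may depend on $H$ but not on the probes. Then the variances of $\Tr\rho$, $\Tr\rho\,\Op_1$ and $\Tr\rho\,\Op_3$ cannot all converge almost surely to their large-$L$ values in the ensemble of theories.
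\end{proposition}

\begin{proof}
For a fixed Hermitian matrix $R$, Wick's theorem gives
\begin{equation}\label{wick}
\mathbb E_\Op\Big[2(\Tr R\,\Op_1)^2-(\Tr R\,\Op_3)^2\Big]=\frac{2}{L^2}(\Tr R)^2 .
\end{equation}
Let $D$ be twice the variance for $\Op_1$ minus the variance for $\Op_3$. In the ensemble of theories, take $R=\e^{-\beta H}$. This gives $D\to2(\int\varrho\,\e^{-\beta E})^2>0$.

In the ensemble of states, take $R=\rho-\bar\rho$. This gives $\mathbb E_\Op D=2L^{-2}\Var\Tr\rho$, which tends to zero if $\Var\Tr\rho$ has a finite limit. Given $H$, the state variances are polynomials of degree at most four in the Gaussian entries of the probes. For such polynomials, hypercontractivity shows that convergence in probability implies convergence in mean. So $D$ cannot tend to a positive constant.
\end{proof}

\section{Discussion}\label{s5}

The ensemble \eqref{ens} keeps the smooth functions of the state-averaging ansatz. It extends the thermal wormhole match of \cite{MI} from two boundaries to any number, and from on-shell to off-shell amplitudes, with a proved error bound. We close with the limits of this result.

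\paragraph{What is assumed.} Theorems \ref{onshell} and \ref{main} are conditional on ETH, in the forms (A) and (B). We have proved these only in the setting of Corollary \ref{uncond}. In a holographic CFT they remain physical assumptions. The identification of the terms of $W_k$ with geometries is taken from the cited literature.

\paragraph{Higher genus.} With operator insertions, the theorem controls the leading order $L^{2-k}$ at a fixed potential. The JT limit is to be taken afterwards, on the coefficients. Our error bound is too large to resolve handles or the plateau in the presence of insertions.

\paragraph{Multi-trace terms.} The sum $W_k$ contains cyclic contractions and spectral correlations. It does not contain the multi-trace terms of \cite{ADT}, or the sum over modular images in 3D gravity. The commutator in Proposition \ref{nogo} has a multi-trace term, namely the right-hand side of \eqref{wick}. In this example, an ensemble of states can reproduce it only if it is given information about the probes.

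\paragraph{Thin shells.} For states prepared by a thin shell, the overlap $\mathbf Z$ has on-shell wormholes of its own \cite{Sasieta}. It should then be allowed to fluctuate, and our results do not replace the Gaussian treatment of those states in \cite{MI}.

\appendix

\section{Cumulants of the spectrum}\label{appA}

We prove Lemma \ref{spec} by the standard method of loop equations \cite{BG,BFG}. The case $m=1$ is trivial. Let $\nu(f)=\Tr f(K)-L\int f\varrho$ and $C_m=\kappa_V(\nu(f_1),\dots,\nu(f_m))$. Write $C_m\lesssim L^s$ if $|C_m|\leq CL^s\prod_a\|f_a\|_{C^r}$ for some $C$ and $r$. By \eqref{rigid}, for each $\eta>0$ we have $|\nu(f)|\leq CL^\eta\|f\|_{C^1}$ outside an event of probability $\e^{-L^c}$. Hence $C_m\lesssim L^{1/2}$ for every $m$.

For a function $\xi$ define
\begin{equation}
\tilde\xi(x,y)=\frac{\xi(x)-\xi(y)}{x-y},
\qquad
\Xi\xi(x)=V'(x)\xi(x)-2\int\tilde\xi(x,y)\varrho(y)\,\dd y .
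\end{equation}
Fix a closed interval $I\subset(-2,2)$ that contains $[-1,1]$ in its interior, and on which $M$ is analytic and positive. On $I$ set
\begin{equation}\label{inv}
\xi(x)=\frac{1}{2\pi^2M(x)}\int_{-1}^1\frac{f_1(x)-f_1(y)}{x-y}\,\frac{\dd y}{\sqrt{1-y^2}} .
\end{equation}
We claim that $\Xi\xi-f_1$ is constant on $I$. For $f_1=T_n$ with $n\geq1$, we have $\xi=U_{n-1}/(2\pi M)$, where $U_{n-1}$ is a Chebyshev polynomial of the second kind. On $[-1,1]$, equation \eqref{equil} gives $\Xi\xi=2\,\mathrm{p.v.}\!\int\xi(y)\varrho(y)\,\dd y/(x-y)=T_n(x)$. This extends to $I$ by analyticity, and the claim follows for all smooth $f_1$ by polynomial approximation. Extend $\xi$ to have compact support in $(-2,2)$, with $\|\xi\|_{C^r}\leq C\|f_1\|_{C^{r+1}}$.

Integration by parts in the eigenvalues gives, for any smooth function $F$ of them,
\begin{equation}
\Big\langle FQ+\sum_\alpha\xi(\epsilon_\alpha)\,\partial_\alpha F\Big\rangle_V=0,
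\qquad
Q=\sum_{\alpha,\alpha'}\tilde\xi(\epsilon_\alpha,\epsilon_{\alpha'})-L\sum_\alpha V'(\epsilon_\alpha)\xi(\epsilon_\alpha).
\end{equation}
By \eqref{equil}, $Q=-L\,\nu(\Xi\xi)+(\nu\otimes\nu)(\tilde\xi)$. On $[-2,2]^2$ expand $\tilde\xi=\sum_{p,q}\hat\xi_{pq}\,e_p\otimes e_q$, with $e_p(x)=\e^{i\pi px/3}$, using a smooth cutoff. Each polynomially weighted sum of the $|\hat\xi_{pq}|$ is bounded by some $C^r$ norm of $f_1$.

Take $F=\exp\sum_{a\geq2}t_a\nu(f_a)$, divide by $\langle F\rangle_V$, and differentiate once in each $t_a$ at zero. Up to an error smaller than any power of $1/L$, which comes from eigenvalues outside $I$,
\begin{multline}\label{loop}
L\,C_m(f_1,\dots,f_m)=\delta_{m2}\,L\!\int\!\xi f_2'\varrho+\sum_{a=2}^mC_{m-1}(f_2,\dots,\xi f_a',\dots,f_m)\\
+\sum_{p,q}\hat\xi_{pq}\Big[C_{m+1}(e_p,e_q,f_2,\dots,f_m)+\sum_{N\subset\{2,\dots,m\}}C_{1+|N|}(e_p,f_N)\,C_{m-|N|}(e_q,f_{N^c})\Big].
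\end{multline}
The initial bound makes the right-hand side $\lesssim L$. So $C_m\lesssim1$ for all $m\geq1$.

Suppose now that $C_m\lesssim L^{\max(2-m,-s)}$ for all $m\geq2$. We have just shown this for $s=0$. For $m\geq3$, every term on the right of \eqref{loop} is then $\lesssim L^{\max(3-m,-s)}$. Dividing by $L$ gives the same statement with $s+1$. Induction on $s$ yields $C_m\lesssim L^{2-m}$, which is the lemma.

For $m=2$, equation \eqref{loop} also gives $C_2=\int\xi f_2'\varrho+O(1/L)$. In particular,
\begin{equation}\label{cyl}
C_2(T_n,T_{n'})\to\frac n4\,\delta_{nn'} .
\end{equation}

\section{A typical theory satisfies the hypotheses}\label{appB}

We prove that (A) and (B) hold almost surely in the ensemble \eqref{gauss}, simultaneously for all slow functions. First we fix bounded functions $u_m$ and estimate means and variances at given $H$.

\paragraph{Matrix elements of words.} Let $Y$ be a word \eqref{word}. After expanding each probe around its mean, we may take the probes to be centered. By Wick's theorem, $\mathbb E[Y_{ij}|H]$ is a sum over pairings. A pairing with $P$ pairs gives $\delta_{ij}L^{-P}$, times a sum over at most $P$ free indices of a product of the functions $u_m$, $g_a$ and $g_{ab}$. Hence $\mathbb E[Y_{ij}|H]=f_Y(E_i)\delta_{ij}$, and $f_Y$ is slow if the $u_m$ are.

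The conditional variance of $Y_{ij}$ is a sum over connected ribbon graphs with two vertices. Such a graph with $P$ edges has at most $P$ faces. At least one face has its indices fixed by $i$ and $j$. The variance is therefore $O(1/L)$.

\paragraph{Cyclic sums.} Consider the left-hand side of \eqref{B}. Its conditional mean is
\begin{equation}
\frac1L\sum_iu_1(E_i)g_a(E_i)\quad(n=1),
\qquad
\frac1{L^2}\sum_{i\neq j}u_1(E_i)u_2(E_j)g_{ab}(E_i,E_j)\quad(n=2),
\end{equation}
and zero for $n\geq3$. By \eqref{rigid} for $H$, these sums differ from the integrals in \eqref{B} by at most $CL^{-1+\eta}\prod_m\|u_m\|_{C^1}$, outside an event of probability $\e^{-L^c}$. Two terms of the cyclic sum are correlated only if they use the same set of levels. The conditional variance is therefore $O(L^{-2}\cdot L^n\cdot L^{-n})=O(L^{-2})$.

\paragraph{All slow functions at once.} Take $u_m=e_{p_m}$ and put $\Lambda=\prod_m(1+|p_m|)$. Let $\Delta$ be either $Y_{ij}-f_Y(E_i)\delta_{ij}$ or the error in \eqref{B}. Given $H$, it is a polynomial of degree at most $n$ in Gaussian variables. By hypercontractivity, its conditional $L^q$ norm is at most $(q-1)^{n/2}$ times its conditional $L^2$ norm. So $(\mathbb E|\Delta|^q)^{1/q}\leq C_qL^{-1/2}\Lambda$ for every $q\geq2$, and
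\begin{equation}
\mathbb P\big(|\Delta|>L^{-1/2+\eta}\Lambda^2\big)\leq C_q^q\,L^{-q\eta}\Lambda^{-q}.
\end{equation}
For large $q$ this is summable over $L$, $i$, $j$ and all the $p_m$. By the Borel--Cantelli lemma, almost surely $|\Delta|\leq L^{-1/2+\eta}\Lambda^2$ for all large $L$ and all $i,j,p_m$. We intersect these events over rational $\eta>0$ and over the countably many strings of probes.

On $[-2,2]$ any slow function has an expansion $\sum_p\hat u_pe_p$ with $\sum_p(1+|p|)^2|\hat u_p|\prec1$. The errors are multilinear in the $u_m$. They are therefore $O_\prec(L^{-1/2})$ for all slow functions, which proves (A) and (B).

\end{document}
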